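\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\let\le=\leqslant
\let\ge=\geqslant
\newcommand{\St}{\mathfrak{S}(\mathcal{H})}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\sco}{\sigma\textup{-}\!\operatorname{co}}
\newcommand{\mco}{\mu\textup{-}\!\operatorname{co}}
\newcommand{\cco}{\overline{\operatorname{co}}\,}

\title{On coincidence and continuity of convex hulls\\
on the set of quantum states: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shirokov's theorem on coincidence and continuity
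of the convex hulls of a function on sets of quantum states with bounded
generalized energy. Up to an affine error, which is small at a given state,
the function is replaced by a bounded function with compact support.
This reduces the problem to Lipschitz functions, for which a direct estimate
is available. Neither weak convergence nor discretization of measures
is used.
\end{abstract}

\section*{Introduction}

Many characteristics of quantum systems and channels are obtained by
minimizing the mean value of a function $f$ over the decompositions of a
state. In infinite dimensions one can admit finite, countable or continuous
decompositions, or pass to the convex closure of $f$. The four resulting
functions differ in general. The main theorem of Shirokov's paper
\cite{Sh} (Theorem~1, \S\,3) shows that they agree, and are continuous, on
sets of states with bounded energy, provided $f$ is regular enough on these
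sets and grows at most linearly with the energy.

The proof in \cite{Sh} takes place in the space of probability measures on
the set of states. It draws on
\begin{itemize}
\item[1)] weak approximation of a measure by finitely supported measures
with the same barycenter \cite{HS}, refined to preserve the mass and the
energy outside a given energy level, together with the barycentric formula
for semicontinuous affine functions;
\item[2)] the stability of the set of states \cite{Sh-cap};
\item[3)] the $\mu$-compactness of this set, derived in \cite{HS} from
Prokhorov's theorem, and the resulting integral representation of the convex
closure \cite{Sh-CE}.
\end{itemize}
The related treatments \cite{PS,Sh-prop} are also built on stability and
$\mu$-compactness. Recently Ma, Shirokov and Zhang \cite{MSZ} proved that
countable and continuous decompositions give the same Entanglement of
Formation at every state. Their proof is an iterated discretization of
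measures adapted to the entropy, and it does not address general $f$.

We prove the theorem in full without 1) and 3), and we replace 2) by one
inequality, proved below. The new step is the two-sided bound
\[
g\le f\le g+\gamma,
\]
in which $g$ is bounded, upper semicontinuous and compactly supported, while
$\gamma$ is affine and arbitrarily small at the state under consideration.
An affine term has the same mean value for all finite decompositions of a
state, so it costs almost nothing. It remains to approximate $g$ from above
by Lipschitz functions. Bounded convergence then disposes of continuous
decompositions, and Dini's argument disposes of the convex closure.

In \S\,\ref{s1} we fix the notation and state the two classical facts on
which we rely. In \S\,\ref{s2} we treat Lipschitz functions. The method used
there, applying one measurement to close purifications of two states, is
known. It rests on the description of ensembles in \cite{HJW} and was used
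for continuity bounds by Nielsen \cite{N} and by Synak-Radtke and Horodecki
\cite{SH}.

In \S\,\ref{s3} we prove the theorem. Step~1 of the proof is the argument of
\cite{Sh}, Lemma~4. The compact set in Lemma~\ref{l2} comes from the usual
compactness criterion for sets of states (see \cite{HS}), and the Lipschitz
approximants are the Pasch--Hausdorff envelopes \cite{RW}. A regularization
of this kind was applied in \cite{Sh-MY} to the Entanglement of Formation,
from below and with its lower semicontinuity already known. Here we
regularize from above and before taking the hull. In \S\,\ref{s4} we comment
on the scope of the method.

\section{Preliminaries}\label{s1}

Let $\mathcal{H}$ be a separable Hilbert space. We write $\|\cdot\|_1$ and
$\|\cdot\|_2$ for the trace norm and the Hilbert--Schmidt norm, and $\St$
for the set of \emph{states}, that is, positive operators of unit trace.
It is a complete metric space with respect to $\|\cdot\|_1$.

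An \emph{ensemble} $\{\pi_i,\rho_i\}$ consists of states $\rho_i$ taken with
probabilities $\pi_i$, and its \emph{average} is $\sum_i\pi_i\rho_i$. Zero
probabilities are allowed, with the convention $0\cdot\infty=0$. By
$\mathcal{P}_{\{\rho\}}$ we denote the set of Borel probability measures
$\mu$ on $\St$ with barycenter $\int\sigma\,\mu(d\sigma)=\rho$.

For a lower bounded Borel function $f\colon\St\to(-\infty,+\infty]$ put
\[
\co f(\rho)=\inf\sum_{i=1}^m\pi_if(\rho_i),\qquad
\mco f(\rho)=\inf_{\mu\in\mathcal{P}_{\{\rho\}}}\int f\,d\mu,
\]
where the first infimum runs over finite ensembles with average $\rho$.
Admitting countable ensembles in it defines $\sco f(\rho)$. The function
$\co f$ is the largest convex minorant of $f$. The \emph{convex closure}
$\cco f$ is the largest convex lower semicontinuous minorant of $f$. Directly
from the definitions,
\begin{equation}\label{chain}
\mco f\le\sco f\le\co f,\qquad \cco f\le\co f .
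\end{equation}

We use two classical facts.

A) \emph{A convex lower semicontinuous function
$v\colon\St\to(-\infty,+\infty]$ is the pointwise supremum of its minorants
of the form $\ell(\sigma)=\Tr L\sigma$, with $L$ bounded and Hermitian.}
This is the standard consequence of the Hahn--Banach theorem
(\cite{ET}, Ch.~I, Proposition~3.1).

B) \emph{The Powers--St{\o}rmer inequality \cite{PSt}:
$\|\rho^{1/2}-\sigma^{1/2}\|_2^2\le\|\rho-\sigma\|_1$ for all states $\rho$
and $\sigma$.}

\section{The convex hulls of Lipschitz functions}\label{s2}

\begin{lemma}\label{l1}
Let $\{\pi_i,\rho_i\}_{i=1}^m$ be an ensemble with average $\rho$. Every
state $\sigma$ is the average of an ensemble
$\{\lambda_i,\sigma_i\}_{i=1}^m$ such that
\[
\sum_{i=1}^m\|\pi_i\rho_i-\lambda_i\sigma_i\|_1
\le2\|\rho-\sigma\|_1^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $R=\rho^{1/2}$ and $S=\sigma^{1/2}$. Since $0\le\pi_i\rho_i\le R^2$, the
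form $(Rx,Ry)\mapsto\langle x,\pi_i\rho_iy\rangle$ on the range of $R$ is
well defined, positive and bounded. These forms add up to the inner product.
Let $M_i\ge0$ be the corresponding operators, extended by zero on $\ker R$,
and add to $M_1$ the projector onto $\ker R$. Then $\pi_i\rho_i=RM_iR$ and
$\sum_iM_i=I$.

Define the new ensemble by $\lambda_i\sigma_i=SM_iS$. Its average is
$\sigma$, and
\[
\pi_i\rho_i-\lambda_i\sigma_i=(R-S)M_iR+SM_i(R-S).
\]
For Hilbert--Schmidt operators $X$ and $Y$ the Cauchy--Schwarz inequality
gives
\[
\sum_i\|XM_iY\|_1\le\sum_i\|XM_i^{1/2}\|_2\,\|M_i^{1/2}Y\|_2
\le\|X\|_2\,\|Y\|_2 .
\]
As $\|R\|_2=\|S\|_2=1$, the sum in the lemma is at most $2\|R-S\|_2$, and B)
applies.
\end{proof}

\begin{proposition}\label{p1}
If $u$ is a Lipschitz function on $\St$, then $\co u$ is continuous, and
$\co u(\rho)\le\int u\,d\mu$ for every state $\rho$ and every
$\mu\in\mathcal{P}_{\{\rho\}}$.
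\end{proposition}

\begin{proof}
Let $k$ be the Lipschitz constant of $u$, and let $N=\sup|u|$, which is
finite because $\St$ is bounded. For the ensembles of Lemma~\ref{l1} put
$d_i=\|\pi_i\rho_i-\lambda_i\sigma_i\|_1$. Taking the trace gives
$|\pi_i-\lambda_i|\le d_i$, and hence
$\lambda_i\|\rho_i-\sigma_i\|_1\le2d_i$. Therefore
$|\pi_iu(\rho_i)-\lambda_iu(\sigma_i)|\le(N+2k)d_i$. Summing over $i$ and
minimizing over the ensembles with average $\rho$, we get
\[
\co u(\sigma)\le\co u(\rho)+2(N+2k)\|\rho-\sigma\|_1^{1/2}
\]
for all $\rho$ and $\sigma$. Thus $\co u$ is continuous. By A) it is the
supremum of its continuous affine minorants $\ell$, and each of them
satisfies $\ell(\rho)=\int\ell\,d\mu\le\int u\,d\mu$.
\end{proof}

\section{The main theorem}\label{s3}

Fix a lower semicontinuous affine function $\alpha\colon\St\to[0,+\infty]$,
the generalized energy. Its sublevel sets
$\A_c=\{\rho\in\St\mid\alpha(\rho)\le c\}$ are closed, but need not be
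compact.

\begin{theorem}[Shirokov \cite{Sh}]\label{t1}
Suppose that a lower bounded Borel function $f$ on $\St$ is bounded and
upper semicontinuous when restricted to any $\A_c$, $c>0$, and that
\begin{equation}\label{growth}
\limsup_{c\to+\infty}\;c^{-1}\sup_{\rho\in\A_c}f(\rho)<+\infty .
\end{equation}
Then the following assertions hold for every $c>0$.
\begin{itemize}
\item[\rm(i)] On $\A_c$ we have $\co f=\sco f=\mco f$, and the restriction
of this function to $\A_c$ is upper semicontinuous.
\item[\rm(ii)] If $f$ is also lower semicontinuous on $\St$, then this
restriction is continuous and equals the restriction of $\cco f$.
\end{itemize}
\end{theorem}

\begin{proof}
Adding a constant, we may assume that $f\ge0$.

\emph{Step 1: upper semicontinuity.}
Let $\rho^n\to\rho$ in $\A_c$, and let $\{\pi_i,\rho_i\}_{i=1}^m$ be an
ensemble with average $\rho$ and all $\pi_i>0$. Lemma~\ref{l1} provides
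ensembles $\{\pi_i^n,\rho_i^n\}_{i=1}^m$ with averages $\rho^n$ such that
$\pi_i^n\rho_i^n\to\pi_i\rho_i$. Hence $\pi_i^n\to\pi_i$ and
$\rho_i^n\to\rho_i$. Since $\pi_i^n\alpha(\rho_i^n)\le\alpha(\rho^n)\le c$,
for large $n$ all the $\rho_i^n$ lie in the closed set $\A_{c'}$ with
$c'=2c/\min_i\pi_i$. On this set $f$ is bounded and upper semicontinuous, so
\[
\limsup_n\co f(\rho^n)\le\limsup_n\sum_i\pi_i^nf(\rho_i^n)
\le\sum_i\pi_if(\rho_i).
\]
The infimum of the right-hand side over all such ensembles is $\co f(\rho)$.

\emph{Step 2: passage to Lipschitz functions.}
Fix $\rho\in\A_c$ and $\varepsilon>0$. Lemma~\ref{l2} below gives an upper
semicontinuous function $g\colon\St\to[0,M]$ vanishing outside a compact set
$\K$, and an affine function $\gamma$, such that $g\le f\le g+\gamma$ and
$\gamma(\rho)<\varepsilon$. For $k=1,2,\dots$ the function
\[
u_k(\sigma)=\sup_{\tau\in\St}\bigl[g(\tau)-k\|\sigma-\tau\|_1\bigr]
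\]
is $k$-Lipschitz. The bracket is negative when $\|\sigma-\tau\|_1>M/k$,
whence
\begin{equation}\label{env}
g(\sigma)\le u_k(\sigma)\le
\sup\{g(\tau)\mid\|\sigma-\tau\|_1\le M/k\}.
\end{equation}
In particular, $f\le u_k+\gamma$. The mean value of $\gamma$ over any finite
ensemble with average $\rho$ equals $\gamma(\rho)$, so
\begin{equation}\label{key}
\co f(\rho)\le\co u_k(\rho)+\varepsilon\qquad\text{for all }k.
\end{equation}

\emph{Step 3: coincidence of the three hulls.}
By \eqref{env} and the upper semicontinuity of $g$, the functions $u_k$ take
values in $[0,M]$ and tend to $g$ pointwise. For any
$\mu\in\mathcal{P}_{\{\rho\}}$, inequality \eqref{key},
Proposition~\ref{p1} and bounded convergence give
\[
\co f(\rho)-\varepsilon\le\lim_k\int u_k\,d\mu=\int g\,d\mu\le\int f\,d\mu .
\]
As $\mu$ and $\varepsilon$ are arbitrary, $\co f(\rho)\le\mco f(\rho)$.
Together with \eqref{chain} and Step~1 this proves (i).

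\emph{Step 4: the convex closure.}
Let $f$ be lower semicontinuous. We claim that $u_k\le f+\varepsilon$ on
$\St$ for some $k$. Otherwise \eqref{env} yields, for every $k$, states
$\sigma_k$ and $\tau_k$ with
\[
\|\sigma_k-\tau_k\|_1\le M/k,\qquad g(\tau_k)>f(\sigma_k)+\varepsilon>0 .
\]
Then $\tau_k\in\K$, so along a subsequence both $\tau_k$ and $\sigma_k$
converge to a state $\tau$. The semicontinuity of $g$ and of $f$ gives
$g(\tau)\ge f(\tau)+\varepsilon$, which is impossible because $g$ is finite
and $g\le f$.

For this $k$ the function $\co u_k-\varepsilon$ is a convex minorant of $f$,
and it is continuous by Proposition~\ref{p1}. Hence, by \eqref{key},
\[
\cco f(\rho)\ge\co u_k(\rho)-\varepsilon\ge\co f(\rho)-2\varepsilon .
\]
In view of \eqref{chain}, $\cco f=\co f$ on $\A_c$. The left-hand side is
lower semicontinuous by definition, and the right-hand side is upper
semicontinuous on $\A_c$ by Step~1. This proves (ii).
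\end{proof}

It remains to construct $g$ and $\gamma$. The point is that subtracting a
continuous affine minorant makes $\alpha$ as small as we like at one state,
while changing it only by a bounded function.

\begin{lemma}\label{l2}
Let $f\ge0$ satisfy the hypotheses of Theorem~\ref{t1}\,{\rm(i)}, let
$\alpha(\rho)<+\infty$, and let $\varepsilon>0$. There are an affine function
$\gamma\colon\St\to[0,+\infty]$ with $\gamma(\rho)<\varepsilon$, a number
$M>0$, and an upper semicontinuous function $g\colon\St\to[0,M]$ vanishing
outside a compact set, such that $g\le f\le g+\gamma$ on $\St$.
\end{lemma}

\begin{proof}
By \eqref{growth} and the boundedness of $f$ on each $\A_c$, there is
$C\ge1$ such that $f\le C(1+\alpha)$. By A) there is a bounded continuous
affine function $\ell\le\alpha$ with
$\alpha(\rho)-\ell(\rho)<\varepsilon/(4C)$. Choose finite rank projectors
$P_n$ with $n\Tr(I-P_n)\rho<2^{-n-1}\varepsilon$, $n\ge1$, and put
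\[
\kappa(\sigma)=\sum_{n\ge1}n\Tr(I-P_n)\sigma,\qquad
\gamma=2C(\alpha-\ell)+\kappa .
\]
Both functions are nonnegative, affine and lower semicontinuous, and
$\gamma(\rho)<\varepsilon$.

Let $g=\max\{f-\gamma,0\}$ where $\gamma$ is finite, and $g=0$ elsewhere.
Then $g\le f\le g+\gamma$. Put $M=C+2C\sup|\ell|$. Wherever $\gamma$ is
finite,
\[
f-\gamma\le C+2C\ell-C\alpha-\kappa\le M-\alpha-\kappa .
\]
So $g\le M$, and $g$ vanishes outside the closed set
$\K=\{\sigma\mid\alpha(\sigma)+\kappa(\sigma)\le M\}\subseteq\A_M$. On $\K$
the function $f-\gamma$ is finite and upper semicontinuous. Hence the sets
$\{g\ge t\}$, $t>0$, are closed, that is, $g$ is upper semicontinuous on
$\St$.

Finally, let $\sigma\in\K$ and $Q_n=I-P_n$. Then
\[
\|\sigma-P_n\sigma P_n\|_1=\|Q_n\sigma+P_n\sigma Q_n\|_1
\le2\|Q_n\sigma^{1/2}\|_2=2(\Tr Q_n\sigma)^{1/2}\le2(M/n)^{1/2}.
\]
For each $n$ the operators $P_n\sigma P_n$ form a bounded subset of a
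finite-dimensional space. Thus the closed set $\K$ is totally bounded, and
therefore compact.
\end{proof}

\begin{remark}
For $\alpha\equiv0$ the theorem says that the four hulls of a bounded
continuous function on $\St$ are one and the same continuous function.
In \cite{Sh}, Corollary~1, this is deduced from $\mu$-compactness and
stability.
\end{remark}

\section{Possible generalizations}\label{s4}

Operators enter the proof in two places only: in Lemma~\ref{l1} and in the
construction of $\kappa$. The argument therefore applies to any closed
bounded convex subset of a separable Banach space with the following two
properties. First, the estimate of Lemma~\ref{l1} holds with some modulus of
continuity independent of the ensemble. Second, at every point some
nonnegative affine function with compact sublevel sets is finite. A small
multiple of such a function serves as $\kappa$.

The method concerns the values of the hulls. It does not give the existence
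of an optimal measure, which is a separate result of \cite{Sh}
(Proposition~1) and is not part of Theorem~\ref{t1}.

\end{document}
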